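# Sharp phase transitions for Catalan percolation and polluted transitive closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each diagonal of a convex $n$-gon independently with probability $p$. We prove that the probability that the kept diagonals contain a triangulation tends to $0$ exponentially fast below a critical value $p_c$, and to $1$ exponentially fast above it. This proves the sharpness conjecture of Gravner and Kolesnik for Catalan percolation. We also show that polluted transitive closure, started from any connected bounded-degree graph on $n$ vertices, has a sharp threshold at $\sqrt{\log\log n/\log n}$. In the unoriented model the threshold is smaller by a factor $\sqrt2$, which proves a second conjecture of theirs.

## 1. Introduction

Gravner and Kolesnik [GK] introduced the following dynamics. Some oriented edges are initially *occupied*, and the others are *open* or *closed* at random. An open edge $x\to y$ becomes occupied once $x\to z$ and $z\to y$ are occupied for some $z$. They found phase transitions in two basic settings and conjectured that both are sharp. We prove both conjectures.

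### 1.1 Catalan percolation

An *edge* is a pair $(x,y)$ of integers with $x<y$, and its length is $y-x$. Edges of length $1$ are occupied. Longer edges are open independently with probability $p$. An open edge $(x,y)$ is occupied if $(x,z)$ and $(z,y)$ are occupied for some $x<z<y$.

Let $\varphi_n(p)$ be the probability that $(0,n)$ is occupied, given that it is open. Equivalently, it is the probability that a convex $(n+1)$-gon can be triangulated by open diagonals. Following [AHK], put

$$p_c^-=\sup\{p:\varphi_n(p)\to0\text{ exponentially}\},\qquad p_c^+=\inf\{p:\varphi_n(p)\to1\text{ exponentially}\},$$

and $p_c=\inf\{p:\liminf_n\varphi_n(p)>0\}$. Clearly $p_c^-\le p_c\le p_c^+$. The previously known results are bounds on these numbers.

- Gravner and Kolesnik [GK] proved $1/4\le p_c^-$ and $p_c^+<1$.
- Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin [AHK] proved $p_c^->0.254$, $p_c^+\le p_c^o$ and $p_c<p_c^o$. Here $p_c^o\approx0.7055$ is the threshold of oriented site percolation on $\mathbb Z^2$.
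- Kolesnik, Zakharov and Zhukovskii [KZZ] proved $p_c<1/2$, with an explicit bound of about $0.4916$.

Sharpness was conjectured in [GK, Conjecture 6.1], and equality of the three thresholds was raised again in [AHK]. The difficulty is that occupation is witnessed by a tree rather than a path, and a short edge affects longer edges at every scale.

**Theorem 1.** *We have $p_c^-=p_c=p_c^+$. That is, for each $p\ne p_c$ there is $c>0$ such that, for all large $n$,*

$$\varphi_n(p)\le e^{-cn}\quad\text{if }p<p_c,\qquad\qquad \varphi_n(p)\ge1-e^{-cn}\quad\text{if }p>p_c.$$

A union bound now gives Conjecture 6.1 of [GK]. On $\{1,\dots,n\}$, asymptotically almost surely (a.a.s.), no edge longer than $C(p)\log n$ is occupied if $p<p_c$, and every open edge longer than $C(p)\log n$ is occupied if $p>p_c$.

### 1.2 Bounded-degree initial graphs

Let $G_0$ be a connected graph on $n$ vertices with maximum degree at most a constant $D$. Its edges are initially occupied in both directions. In the *oriented* model, every other ordered pair is open independently with probability $p$. In the *unoriented* model, $x\to y$ and $y\to x$ are the same edge. *Saturation* means that every open edge becomes occupied.

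The best known bounds, from [GK] (see also [CPS, §1.3]), place the saturation threshold between $c/\sqrt{\log n}$ and $C\log\log n/\sqrt{\log n}$. Gravner and Kolesnik called the power of $\log\log n$ "perhaps the most pressing remaining question". For the path in the unoriented model they conjectured the order $\sqrt{\log\log n/\log n}$ [GK, Conjecture 6.3], and that the threshold is sharp. We determine the threshold, including its constant, for every $G_0$.

**Theorem 2.** *Let $s=2$ in the oriented model and $s=1$ in the unoriented model, and put*

$$p_s=\sqrt{\frac{s\log\log n}{2\log n}}.$$

*Fix $D$ and $\varepsilon\in(0,1)$.*

*(a) If $p\le(1-\varepsilon)p_s$, then a.a.s. every occupied edge joins vertices at distance $O(\log n/\log\log n)$ in $G_0$. In particular, only $n^{1+o(1)}$ edges are occupied.*

*(b) If $p\ge(1+\varepsilon)p_s$, then saturation occurs a.a.s.*

### 1.3 Outline

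Let $F_n$ be the event that $(0,m)$ is occupied for some $m\in[n,2n]$, and define

$$p_*=\inf\{p:\ \mathbb P_p(F_n)\ge0.99\text{ for some }n\ge3\}.$$

Note that $p_*<1$. Section 3 proves $p_c^+\le p_*$. It extends the ear clipping of [KZZ] to a recursion that undoes bad outcomes, in the spirit of [MT].

Below $p_*$ we prove, in turn, polynomial decay (Section 4), the existence of points covered by no occupied edge (Section 5), and exponential decay (Section 6). The last step rests on the observation that sliding a gap along an interval resamples one vertex at a time. A union over all positions of the gap therefore costs only a derivative in $p$.

Sections 7 and 8 prove Theorem 2 and are independent of the rest. Throughout, $c$ and $C$ are positive constants that may depend on the fixed parameters and may change from line to line.

## 2. Preliminaries for Theorem 1

Intervals consist of integers, and an edge is *in* a set if both of its ends are. Let $\omega$ be the configuration of open edges, and let $\mathcal F_t$ be the $\sigma$-field generated by the edges in $[0,t]$.

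A finite set $S$ is *triangulable* if the convex polygon whose vertices are the points of $S$, in order, has a triangulation by open diagonals. This is automatic if $|S|\le3$. An edge $(x,y)$ of length at least $2$ is occupied exactly when it is open and $[x,y]$ is triangulable.

For $S=\{s_0<s_1<\cdots\}$, let $\omega^S$ be the configuration in which $(i,j)$, for $j\ge i+2$, has the state of $(s_i,s_j)$. We use two simple facts.

**Gluing.** Suppose consecutive points of $S$ are joined by occupied edges. If $(i,j)$ is occupied in $\omega^S$, then $(s_i,s_j)$ is occupied in $\omega$.

**Restarting.** Let $0\le x<y$, and condition on all edges in $[0,y-1]$ and all edges in $[x,y]$. Then $\omega^{[0,x]\cup[y,\infty)}$ has the conditional law of $\omega^{[0,\infty)}$ given $\mathcal F_x$. Indeed, apart from edges in $[0,x]$, it uses only edges $(x',y)$ with $x'<x$ and edges ending beyond $y$.

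Let $A$ be an increasing event depending on finitely many edges. The *influence* of an edge $e$ is

$$I_e(A)=\mathbb P(e\text{ is pivotal for }A)=\mathbb P(A\mid e\text{ open})-\mathbb P(A\mid e\text{ closed}).$$

Russo's formula and Bessel's inequality give

$$\sum_eI_e(A)=\frac{d}{dp}\mathbb P_p(A),\qquad \sum_eI_e(A)^2\le\frac1{4p(1-p)}.\tag{1}$$

Talagrand's inequality [Ta] states that $\frac{d}{dp}\mathbb P_p(A)\ge c\,\mathbb P_p(A)\mathbb P_p(A^c)\log(1/\max_eI_e(A))$ with an absolute constant $c$. Integrating it shows that if all influences are at most $\iota$ throughout the parameter interval $[p,q]$, then

$$\mathbb P_p(A)\le \frac{\iota^{c(q-p)}}{\mathbb P_q(A^c)}.\tag{2}$$

We also use Harris's correlation inequality and the van den Berg–Kesten inequality [BK]. The latter says that two increasing events occur on disjoint sets of open edges with probability at most the product of their probabilities.

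## 3. The supercritical phase

**Lemma 3.** *Suppose $\mathbb P_p(F_n)\ge0.99$ for some $n\ge3$, and define $\lambda$ by $e^{2\lambda n}=1.02$. For every $b>0$ there is an $(\mathcal F_t)$-stopping time $\tau\ge n$ with*

$$\mathbb Ee^{\lambda\tau}\le1.05,\qquad \mathbb P\big((0,\tau)\text{ is not occupied}\big)\le b.$$

*Proof.* The constant $\tau=n$ works for $b=1$. Given a $\tau$ that works for $b$, we construct a $\tau'$ that works for $b/2$.

A *call at $(t,y)$* applies $\tau$ to $\omega^{\{t\}\cup[y,\infty)}$ and returns $y'=y+\tau-1$. It is *faulty* if $(0,\tau)$ is not occupied in that configuration. If $(t,y)$ is occupied and the call is not faulty, then $(t,y')$ is occupied by gluing. A call reads only edges in $[t,y']$ that end beyond $y$. Hence successive calls at $(t,y),(t,y'),\dots$ are independent and identically distributed.

*Construction.* Let $M_m=\mathbb P(F_n^c\mid\mathcal F_m)$. Stop at the first $m$ such that either

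1. $m\ge n$ and $(0,m)$ is occupied, or
2. $M_m>1/2$.

This happens at a time in $[2,2n]$. In case 1, set $\tau'=m$. By the martingale maximal inequality, case 2 has probability at most $0.02$.

In case 2, put $t=m-1$, so that $r:=1-M_t\ge1/2$. We keep the prefix $[0,t]$ and try new continuations of it. Let $y_0=t+1$, and obtain $y_{j+1}$ from $y_j$ by three successive calls, starting at $(t,y_j)$. Then $y_{j+1}-y_j\ge3(n-1)\ge2n$. For $j\ge1$, say that *trial $j$ succeeds* if

$$\omega_j:=\omega^{[0,t]\cup[y_j,\infty)}\in F_n.$$

Let $J$ be the first successful trial. Let $i\in[n,2n]$ be least such that $(0,i)$ is occupied in $\omega_J$. We have $i>t$ because case 1 did not occur. Set $\tau'=y_J+i-t-1$.

Trial $j$ reads only edges in $[0,y_{j+1}-1]$, so $\tau'$ is a stopping time. It satisfies $n\le\tau'\le2n+y_J-y_0$. If none of the calls used is faulty, then $(0,\tau')$ is occupied by gluing.

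*Estimates.* Every edge read before trial $j$ is in $[0,y_j-1]$ or in $[t,y_j]$. By restarting, given this history, $\omega_j$ is a fresh continuation of the prefix. Both trial $j$ and the three calls leading to $y_{j+1}$ are functions of $\omega_j$. Call them together *round $j$*.

Condition on the configuration up to the time when case 2 occurs. The rounds are then i.i.d. and independent of $y_1$, and each trial succeeds with probability $r$.

Put $\gamma=\mathbb Ee^{\lambda(y_1-y_0)}\le1.05^3<1.16$. Whatever the dependence within a round,

$$\mathbb E\big[e^{\lambda(y_{j+1}-y_j)};\ \text{trial }j\text{ fails}\big]\le\gamma-r.$$

Therefore

$$\mathbb Ee^{\lambda(y_J-y_0)}\le\gamma\sum_{k\ge0}(\gamma-r)^kr=\frac{\gamma r}{r-(\gamma-1)}<2.$$

The expected number of faulty calls is at most $3b(1+\mathbb EJ)\le9b$. Removing the conditioning, we get $\mathbb Ee^{\lambda\tau'}\le1.02\,(0.98+0.02\cdot2)<1.05$. The error probability is at most $0.02\cdot9b<b/2$. ∎

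**Proposition 4.** $p_c^+\le p_*$.

*Proof.* Let $q>p_*$, and choose $p<q$ satisfying the hypothesis of Lemma 3. Work first at parameter $p$. For large $N$, put

$$\mathcal N^+=\{y:(0,y)\text{ occupied}\},\qquad\mathcal N^-=\{z:(z,N)\text{ occupied}\}.$$

Fix an integer $k$ with $1+1.05e^{-\lambda k/2}\le e^{\lambda/40}$. Place $\lfloor(N-1)/(2k)\rfloor$ disjoint pairs of adjacent blocks, each block having $k$ points, in $[1,N-1]$.

Make $N$ successive calls starting at $(0,1)$, with stopping times $\tau_1,\dots,\tau_N$. If none is faulty, the blocks that miss $\mathcal N^+$ have total size at most $\Sigma=\sum_i\tau_i\mathbf 1_{\tau_i>k}$. By the choice of $k$ we have $\mathbb Ee^{\lambda\Sigma/2}\le e^{\lambda N/40}$. So more than $N/(10k)$ blocks miss $\mathcal N^+$ with probability at most $Nb+e^{-\lambda N/40}$. Now let $b\to0$. By reflection, the same bound holds for $\mathcal N^-$.

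Thus, with probability at least $1-2e^{-\lambda N/40}$, at least $N/(4k)$ pairs have a point $y\in\mathcal N^+$ in their left block and a point $z\in\mathcal N^-$ in their right block.

Raise the parameter to $q$ by opening each edge independently with probability $\epsilon=(q-p)/(1-p)$. If this opens all of $(0,y+1),\dots,(0,z)$ for one such pair, then $(0,z)$ is occupied, so $[0,N]$ is triangulable. Hence

$$1-\varphi_N(q)\le2e^{-\lambda N/40}+(1-\epsilon^{2k})^{N/(4k)}.\qquad∎$$

## 4. Polynomial decay below $p_*$

Let $R=\sup\{y:(0,y)\text{ is occupied}\}$.

**Proposition 5.** *If $0<p<p_*$, there is $\delta>0$ such that $\mathbb P_p(R\ge n)\le Cn^{-\delta}$ for all $n$.*

*Proof.* Fix $p<q'<q<p_*$. Let $T_m$ be the event that $[0,m]$ is triangulable. It is invariant under rotations of the polygon, and we use this symmetry as in [FK]. Every diagonal has an orbit of size at least $m/2$. So (1) gives, throughout $[p,q]$,

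$$\max_eI_e(T_m)\le\min\{Cm^{-1/2},\ 2\varphi_m'/m\}.\tag{3}$$

If $T_{m-1}$ occurs and $T_m$ does not, then the diagonal $(0,m-1)$ is pivotal for $T_m$. Hence

$$\mathbb P(T_{m-1}\setminus T_m)\le\min\{Cm^{-1/2},\ 2\varphi_m'/m\}.\tag{4}$$

Put $r=\lfloor n^{1/4}\rfloor$. The event $F_n$ occurs if $T_n,\dots,T_{n+r}$ all occur and one of $(0,n),\dots,(0,n+r)$ is open. Since $q<p_*$,

$$0.01<\mathbb P_q(F_n^c)\le1-\varphi_n(q)+Crn^{-1/2}+(1-q)^r.$$

So $1-\varphi_n(q)\ge0.005$ for large $n$. By (2) and (3), $\varphi_n(q')\le Cn^{-\delta}$ for some $\delta>0$.

Next, $F_n\subset T_{2n}\cup\bigcup_{m=n+1}^{2n}(T_{m-1}\setminus T_m)$. Apply the second bound in (4) and integrate over $[p,q']$. Since $F_n$ is increasing,

$$(q'-p)\,\mathbb P_p(F_n)\le\varphi_{2n}(q')+\sum_{m=n+1}^{2n}\frac{2\varphi_m(q')}m\le Cn^{-\delta}.$$

Finally, $\{R\ge n\}=\bigcup_{j\ge0}F_{2^jn}$. ∎

## 5. Cut points below $p_*$

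An edge $(x,y)$ *covers* $z$ if $x<z<y$. A *cut point* is a point covered by no occupied edge. Define two events:

- $U(L,k)$: some occupied edge $(x,y)$ has $0\le x\le L$ and $y>k$.
- $V_L$: some occupied edge $(x,y)$ has $0\le x\le L$ and $y-x>2L$.

**Lemma 6.** *For every $p$ and every $k\ge2L$,*

$$\mathbb P\big(U(2L,k)\setminus U(L,k)\big)\le2\,\mathbb P(V_L^c)^{1/2}.$$

*Proof.* On $U(2L,k)$, choose a witnessing edge $(X,Y)$ with $Y$ minimal, and then with $X$ maximal. The event $\{(X,Y)=(x,y)\}$ depends only on edges in $[0,y-1]$ and edges in $[x,y]$. By restarting, given those edges, $\omega^{[0,x]\cup[y,\infty)}$ fails $V_L$ with probability $M_x:=\mathbb P(V_L^c\mid\mathcal F_x)$.

If $x\le L$, then $U(L,k)$ already holds. Suppose that $x>L$ and the restarted configuration satisfies $V_L$. It then has an occupied edge $(i,j)$ with $i\le L$ and $j>2L\ge x$. Gluing gives an occupied edge of $\omega$ from $i$ to a point at least $y$, so again $U(L,k)$ holds.

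The probability in the lemma is therefore at most $\mathbb E\max_{x\le2L}M_x$. By Doob's $L^2$ inequality, this is at most $2\,\mathbb P(V_L^c)^{1/2}$. ∎

**Proposition 7.** *If $0<p<p_*$, then $\mathbb P_p(0\text{ is a cut point})>0$.*

*Proof.* Fix $q\in(p,p_*)$. The event $U(2^i,2^i)$ is certain, so Lemma 6 gives, for $i>j$,

$$1-\mathbb P_q\big(U(2^j,2^i)\big)\le2\sum_{l\ge j}\mathbb P_q(V_{2^l}^c)^{1/2}.$$

By Proposition 5, the left side tends to $1$ as $i\to\infty$, for each $j$. So the series diverges, and

$$\mathbb P_q(V_{2^j}^c)\ge j^{-3}\quad\text{for infinitely many }j.\tag{5}$$

We bound the influences of $V_L$ by comparing translates, a device related to the averaging in [BKS]. Let $V$ be the event $V_L$ with the witnessing edge required to have length at most $\Lambda$. Let $V^{(t)}$ be its translate by $t\ge1$. By Proposition 5, throughout $[p,q]$,

$$\mathbb P(V\triangle V^{(t)})\le2t\,\mathbb P_q(R>2L)\le CtL^{-\delta}.$$

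Consequently,

$$I_e(V)\le I_e(V^{(t)})+CtL^{-\delta}=I_{e-t}(V)+CtL^{-\delta}.$$

By the second part of (1), some $1\le t\le\lceil L^{\delta/2}\rceil$ has $I_{e-t}(V)\le CL^{-\delta/4}$. So every influence of $V$ is at most $CL^{-\delta/4}$, uniformly in $\Lambda$. Apply (2) and let $\Lambda\to\infty$ to get $\mathbb P_p(V_L)\le CL^{-c}/\mathbb P_q(V_L^c)$. With (5), this gives

$$\liminf_{L\to\infty}\mathbb P_p(V_L)=0.\tag{6}$$

Suppose infinitely many occupied edges cover $0$. Given $L$, take a shortest occupied edge $(x,y)$ with $x\le0\le y$ and $y-x>4L$. Split it into occupied edges $(x,z)$ and $(z,y)$. One of $[x,z]$ and $[z,y]$ contains $0$ and so has length at most $4L$. Hence $|z|\le4L$. Also, one of the two edges has length greater than $2L$.

So some point of $[-4L,4L]$ is an end of an occupied edge longer than $2L$. By translation and reflection, this has probability at most $16\,\mathbb P_p(V_L)$. By (6), almost surely only finitely many occupied edges cover $0$.

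Hence, for some $r$, with positive probability no occupied edge longer than $r$ covers $0$. This event is decreasing. So is the event that all edges of length at most $r$ covering $0$ are closed. By Harris's inequality, their intersection has positive probability. ∎

## 6. Cut points imply exponential decay

A *band* is a triangulable set $S=J_1\cup J_2$, where $J_1<J_2$ are nonempty intervals, possibly adjacent. Fix an open triangulation of $S$. Its *rungs* are the sides and diagonals joining $J_1$ to $J_2$. They are nested, from $(\max J_1,\min J_2)$ out to $(\min J_1,\max J_2)$.

Consecutive rungs are two sides of a triangle, whose third side we call a *step*. The steps are occupied edges, and they tile $J_1$ and $J_2$. A rung $(u,v)$ cuts $S$ into an inner band $S\cap[u,v]$ and an outer band $S\setminus[u+1,v-1]$.

Let $a_n(p)$ be the probability that $W=[1,40n]$ contains a band with between $n$ and $9n$ points.

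**Lemma 8.** *If $\kappa:=\mathbb P_q(0\text{ is a cut point})>0$, then $a_n(p)\to0$ for every $p<q$.*

*Proof.* Let $\mathcal G$ be the event that every interval $J\subset W$ contains at least $\kappa|J|-\kappa^2n/8$ cut points. It is decreasing, and $\mathbb P_q(\mathcal G)\to1$ by the ergodic theorem.

For a configuration on $m\le40n$ points, let $E_m$ be the event that some interval with at least $\kappa n/4$ points is triangulable. A triangulable interval with at least three points is spanned by two consecutive occupied edges, so it contains at most three cut points. Thus, for large $n$,

$$\mathbb P_q(E_m)\le\mathbb P_q(\mathcal G^c).\tag{7}$$

*Sliding a gap.* Fix $1\le d<40n$. Put $m=40n-d$ and $W_u=W\setminus[u+1,u+d]$ for $0\le u\le m$. Let $B_d$ be the event that $\omega^{W_u}\in E_m$ for some $u$.

The ordered sets $W_{u-1}$ and $W_u$ differ only in their $u$-th point. So $\omega^{W_u}$ is obtained from $\omega^{W_{u-1}}$ by independently resampling the edges at that point. Resample them one at a time. Resampling $e$ moves the configuration into $E_m$ with probability $p(1-p)I_e(E_m)$, and each edge is resampled twice as $u$ runs from $0$ to $m$. Hence, at every parameter,

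$$\mathbb P(B_d)\le\mathbb P(E_m)+\frac{d}{dp}\mathbb P(E_m).$$

Since $B_d$ is increasing, integrating over $[p,q]$ and using (7) gives

$$(q-p)\,\mathbb P_p(B_d)\le2\,\mathbb P_q(\mathcal G^c).\tag{8}$$

*A band provides many gaps.* Suppose that $\mathcal G$ holds and that $W$ contains a band with at least $n$ points. The band contains at least $3\kappa n/4$ cut points. No step covers a cut point, so each of them is an end of a rung. There are therefore at least $3\kappa n/4-1$ rungs.

Each of the innermost $\lfloor\kappa n/2\rfloor$ rungs $(u,v)$ has an outer band with at least $\kappa n/4$ points. This band becomes an interval when $[u+1,v-1]$ is deleted, so $B_{v-u-1}$ occurs if $v-u\ge2$. The rungs have distinct lengths, so at least $\kappa n/3$ of the events $B_d$ occur. By (8),

$$a_n(p)\le\mathbb P_p(\mathcal G^c)+\frac3{\kappa n}\sum_{d<40n}\mathbb P_p(B_d)\le C\,\mathbb P_q(\mathcal G^c)\to0.\qquad∎$$

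**Lemma 9.** *If $a_n(p)\to0$, then $\varphi_n(p)$ decays exponentially.*

*Proof.* Every triangulation of an interval of length $m>3$ has a diagonal with length in $[m/3,2m/3]$. To find one, start from the edge joining the ends. Repeatedly pass to the longer of the two edges beneath it, until the length is at most $2m/3$.

*Splitting a band.* We claim that a triangulation of a band $S$ with $|S|\ge9$ contains triangulations of two smaller bands, with disjoint interiors and at least $|S|/9$ points each. If all steps have length at most $|S|/3$, cut along a rung whose inner band has between $|S|/3$ and $2|S|/3$ points. Otherwise, take the interval under a step longer than $|S|/3$, and cut it along a diagonal as above.

By repeated splitting, a band with at least $9n$ points yields two bands with sizes in $[n,9n]$ and disjoint sets of open diagonals.

Divide $[1,360n]$ into $36$ blocks of $10n$ points. A band with at most $9n$ points lies in a union $Q$ of four blocks. By considering $\omega^Q$, a given $Q$ contains a band with size in $[n,9n]$ with probability at most $a_n$. The van den Berg–Kesten inequality gives

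$$a_{9n}\le36^8a_n^2.$$

For large $n_0$ we therefore have $a_{9^jn_0}\le e^{-2^j}$ for all $j\ge0$. Since $\varphi_N\le a_n$ whenever $n\le N+1\le9n$, the sequence $\varphi_N$ decays faster than any power of $N$.

*Upgrading the rate.* A diagonal of length $m$ cuts $[0,N]$ into two polygons with independent diagonals. Hence

$$\varphi_N\le N^2\max_{N/3\le m\le2N/3}\varphi_m\varphi_{N+1-m}.$$

So $b_N=81N^2\varphi_N$ satisfies $b_N\le\max_m b_mb_{N+1-m}$, over the same range of $m$. Choose $n_1\ge3$ with $b_m\le1/e$ on $[n_1,3n_1]$. By induction, $b_N\le e^{-N/(3n_1)}$ for all $N\ge n_1$. ∎

**Proof of Theorem 1.** Let $p<q<p_*$. Proposition 7 gives cut points at $q$, and Lemmas 8 and 9 give exponential decay at $p$. With Proposition 4,

$$p_*\le p_c^-\le p_c\le p_c^+\le p_*.\qquad∎$$

**Remark.** The proof shows that $p_c$ is computable to any precision. The finite condition $\mathbb P_p(F_n)\ge0.99$ implies $p\ge p_c$, and it holds for large $n$ whenever $p>p_c$. The finite condition $b_m\le1/e$ on $[n,3n]$ implies $p\le p_c$, and it holds for large $n$ whenever $p<p_c$. We do not determine the behaviour at $p_c$ itself.

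## 7. Theorem 2: the lower bound

From now on $p\to0$, and

$$K=p^{-2},\qquad\ell=\log(1/p),\qquad T=\lceil\ell^2\rceil.$$

If $p=ap_s$ with $a$ fixed, then

$$p^{sK}=n^{-1/a^2+o(1)}.\tag{9}$$

This section and the next show that starting unbounded growth at a given place has probability $p^{(s+o(1))K}$.

### 7.1 Reduction to a local estimate

Run the dynamics in parallel rounds, with the vertices ordered. The *apex* of an edge $x\to y$ occupied in a given round is the least $z$ such that $x\to z\to y$ was occupied before that round. Let $W(e)$ be the set of ends of $e$ if $e$ is initial. Otherwise put $W(x\to y)=W(x\to z)\cup W(z\to y)$, where $z$ is the apex. These sets are connected in $G_0$.

Suppose an occupied edge joins vertices at distance at least $6K$. Sizes at most double in the recursion, so, as in [AL, GK], some $S=W(e)$ has $6K\le|S|\le12K$.

Restrict the dynamics to $S$. No edge is occupied earlier than before. By induction, the edges in the recursion for $e$ keep their rounds and their apexes. So $S$ is *busy*: in the restricted dynamics, all but at most two of its vertices are apexes.

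**Proposition 10.** *Uniformly over sets $S$ with $6K\le|S|\le12K$, we have $\mathbb P(S\text{ is busy})\le p^{(s-o(1))K}$.*

There are at most $ne^{O(K)}$ connected sets of these sizes. So Proposition 10, (9) and monotonicity in $p$ prove Theorem 2(a).

Fix $S$ and restrict to it. In each round, *test* one at a time the non-initial edges whose ends have newly been joined by an occupied two-step path. A test succeeds if the edge is open, which has conditional probability $p$. Its apex is known beforehand. Let $N^+(v)$ and $N^-(v)$ be the current occupied out- and in-neighbourhoods of $v$.

A *port* is a pair $(v,\sigma)$ with $\sigma\in\{+,-\}$. In the unoriented model we identify the two signs, so each vertex has $s$ ports. A port is *heavy* if $|N^\sigma(v)|\ge T$, and *light* otherwise.

The test of $x\to y$ is made *at* $(x,+)$ with *target* $y$, and at $(y,-)$ with target $x$. The targets at $(v,\sigma)$ are distinct, and each lies in $N^\sigma(z)$ for some $z\in N^\sigma(v)$.

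**Lemma 11.** *Fix $\alpha\in(0,1/10)$. For small $p$, the number of heavy ports reaches $s(1-\alpha)K$ with probability at most $p^{(s-9\alpha)K}$.*

*Proof of Proposition 10.* Suppose that $S$ is busy and fewer than $2K$ ports become heavy. Then at least $3K$ successful tests have an apex whose ports are all light at the time of the test. At most $12KT^2$ tests have such an apex. So this event has probability at most

$$\mathbb P\big(\mathrm{Bin}(\lceil12KT^2\rceil,p)\ge3K\big)\le p^{(3-o(1))K}.$$

Now apply Lemma 11 with $\alpha$ arbitrarily small. ∎

### 7.2 Proof of Lemma 11

We find weights under which the growth of each neighbourhood is subcritical. The weights depend on the final graph, but there are few enough possibilities for a union bound.

Put $\eta=\alpha/100$. By Chernoff's bound and a union bound over the $4^{|S|}$ pairs of subsets, with probability at least $1-e^{-cKT}$,

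$$\#\{(x,y)\in X\times Y:x\to y\text{ open}\}\le(1+\eta)p|X||Y|+KT\quad\text{for all }X,Y\subset S.\tag{10}$$

**Step 1: the weights.** Assume (10), and consider the occupied graph $H$ at the first time there are at least $s(1-\alpha)K$ heavy ports. The set $A$ of vertices whose ports are all heavy has size at most $(1-\alpha)K+2$.

Put $g^\sigma(x)=1$ if $(x,\sigma)$ is heavy, and $g^\sigma(x)=\eta$ otherwise. Let $B$ be the set of vertices $x$ that, for some $\sigma$, violate

$$p\sum_{y\in N^\sigma(x)}g^\sigma(y)\le(1-2\eta)\,g^\sigma(x).\tag{11}$$

Light ports satisfy (11), because $pT\to0$. If $g^\sigma(y)=1$, then either $y\in A$ or $(y,-\sigma)$ is light. So a violating port has at least one of the following:

- more than $(1-\alpha/2)/p$ open edges whose other end is in $A$;
- more than $13/p$ open edges;
- more than $\eta/p$ occupied edges whose other port is light.

Indeed, otherwise the left side of (11) is at most $1-\alpha/2+14\eta+pD<1-2\eta$.

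By (10), only $O(pKT)$ ports are of the first two kinds. The same holds for the third kind, since light ports carry $O(KT)$ occupied edges in total. Using (10) once more,

$$|B|\le CpKT,\qquad\sum_{y\in B}|N^\pm(y)|\le CKT.\tag{12}$$

For each $\sigma$, let $h$ be the increasing limit of the following iteration. Start from $\mathbf 1_B$, keep $h=1$ on $B$, and for $x\notin B$ replace $h(x)$ by

$$p+(1+\eta)p\sum_{y\in N^\sigma(x)}h(y).$$

Consider $\Phi=\sum_{x\notin B}g^{-\sigma}(x)h(x)$. We have $y\in N^\sigma(x)$ exactly when $x\in N^{-\sigma}(y)$. So (11) and (12) show that one iteration takes $\Phi$ to at most $(1+\eta)(1-2\eta)\Phi+CpKT$. Hence $\sum_xh(x)\le CpKT$.

Round $h$ up to an integer power of $1+\eta$ and call the result $f^\sigma$. Then

$$f^\sigma\ge p,\qquad f^\sigma=1\text{ on }B,\qquad\sum_xf^\sigma(x)\le CpKT,\tag{13}$$

and, for $x\notin B$,

$$p\sum_{y\in N^\sigma(x)}f^\sigma(y)\le f^\sigma(x).\tag{14}$$

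A *profile* is any choice of $(B,g^\pm,f^\pm)$ such that $g^\pm$ takes values in $\{\eta,1\}$, and $f^\pm$ takes values in the powers of $1+\eta$ and satisfies (13). Each value of $f^\pm$ has $O(\ell)$ possibilities. So the number of profiles is $e^{O(K\log\ell)}=p^{-o(K)}$.

A graph *fits* a profile if (11) and (14) hold for all $x\notin B$ and all $\sigma$. We have shown that $H$ fits some profile, and then so does every subgraph of $H$.

**Step 2: martingales for a fixed profile.** Fix a deterministic profile, and no longer assume (10). Stop the process as soon as the occupied graph does not fit the profile. Call $(v,\sigma)$ *live* while it is light and $N^\sigma(v)\cap B=\emptyset$. By (11), $|N^\sigma(x)|\le1/(\eta p)$ for $x\notin B$. So at most $CKT/p$ tests are made at live ports.

For a function $u$ on $S$, define the martingale

$$X_{v,\sigma}[u]=\sum_{x\sim v\text{ in }G_0}u(x)+\sum(\mathbf 1_{\text{success}}-p)\,u(\text{target}),$$

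where the second sum is over the tests made at $(v,\sigma)$ while it was live.

Let $N_0$ and $N_1$ be the port's neighbourhood just before and just after the last such test. If there has been none, let $N_0$ be empty and $N_1$ the initial neighbourhood. Then $N_0$ avoids $B$. Also, every target lies in $N^\sigma(x)$ for some $x\in N_0$, in a graph that fits the profile. So (11) and (14) give

$$X_{v,\sigma}[g^\sigma]\ge2\eta^2|N_1|,\qquad X_{v,\sigma}[f^\sigma]\ge\sum_{y\in N_1\setminus N_0}f^\sigma(y).$$

Both martingales are therefore nonnegative. A heavy port is no longer live, so it satisfies

$$X_{v,\sigma}[g^\sigma]\ge2\eta^2T\qquad\text{or}\qquad X_{v,\sigma}[f^\sigma]\ge1.\tag{15}$$

**Step 3: the first alternative.** The sum of $X_{v,\sigma}[g^\sigma]$ over all ports starts at $O(K)$. Its increments are at most $2$ in absolute value, and its total conditional variance is at most $\mathcal V=CKT$. By Freedman's inequality [Fr], it rises by $a$ with probability at most $\exp(-a^2/(2\mathcal V+4a))$. So the probability that at least $\alpha K$ ports satisfy the first alternative in (15) is at most $e^{-cKT}$.

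**Step 4: the second alternative.** Call $v$ *ordinary* if $f^\pm(v)\le p^{1-\alpha}$. By (13), all but $o(K)$ vertices are ordinary. Put $\beta=p^{1-2\alpha}$ and

$$\Pi=\prod_{(v,\sigma):\ v\text{ ordinary}}\big(1+X_{v,\sigma}[f^\sigma]/\beta\big).$$

Initially $\Pi\le\exp(CpKT/\beta)=e^{o(K)}$. A test affecting at most one factor preserves the conditional mean of $\Pi$. A test of $x\to y$ affecting two factors multiplies it by at most

$$1+p\,f^+(y)f^-(x)/\beta^2\le1+p^{1+2\alpha}.$$

There are at most $CKT/p$ such tests, so the final value has $\mathbb E\Pi\le e^{o(K)}$.

Suppose $s(1-\alpha)K$ ports become heavy and the event in Step 3 does not occur. Then at least $(s-4\alpha)K$ factors of $\Pi$ exceed $1/\beta$. By Markov's inequality, this has probability at most

$$e^{o(K)}\beta^{(s-4\alpha)K}\le e^{o(K)}p^{(s-8\alpha)K}.$$

Sum the bounds of Steps 3 and 4 over the $p^{-o(K)}$ profiles, and add the probability that (10) fails. This proves Lemma 11. ∎

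## 8. Theorem 2: the upper bound

Give the initial edges dummy open or closed states, so that all pairs have i.i.d. states. Following [GK], call a set $U$ *abundant* if for all distinct $x,y\in U$ there is a $z$ with $x\to z\to y$ occupied. This event is increasing, and it implies that all open edges in $U$ are occupied.

The first lemma is essentially the growth argument of [GK, §5].

**Lemma 12.** *There is an absolute constant $C_0$ with the following property. Let $W$ be connected in $G_0$, and let $U\subset W$ satisfy $p^2|U|\ge C_0\log|W|$. Then there is an increasing event, depending only on edges in $W$ and of probability at least $1-|W|^{-2}$, on which abundance of $U$ implies abundance of $W$.*

*Proof.* The event consists of the following conditions, for all distinct $v,v'\in W$ and all $y\in U\setminus\{v\}$.

1. Some $z\in U$ has $v\to z\to v'$ open.
2. There is an open walk $x_0\to\cdots\to x_j\to y$ in $U$ with $v'\to x_0$ and all $v\to x_i$ open.
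3. Condition 2 holds with all arrows reversed.

These hold if every pair has common neighbours in $U$ of each orientation, and every open in- or out-neighbourhood in $U$ is strongly connected.

A common neighbour of a given type is missing with probability at most $e^{-p^2(|U|-2)}$. A given neighbourhood has size $m\ge p|U|/2$, except with probability $e^{-cp|U|}$. It then fails to be strongly connected with probability at most $\sum_{1\le i\le m/2}2m^ie^{-pim/2}$. For large $C_0$, a union bound gives the stated probability.

Suppose $U$ is abundant. Call $v$ *attached* if all open edges between $v$ and $U$ are occupied. The vertices of $U$ are attached. By conditions 2 and 3, a $G_0$-neighbour of an attached vertex is attached. So all of $W$ is attached, and condition 1 gives abundance. ∎

Gravner and Kolesnik suggested that giant components in the neighbourhoods should suffice in place of connectivity. To use them, we need the giants of different neighbourhoods to intersect.

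Fix $\alpha>0$. Let $A$ be a set of $k=\lceil(1+\alpha)K\rceil$ vertices, and let $G_A$ be the open graph on $A$. For $N\subset A$, let $Z(N)$ be the union of the strong components of $G_A[N]$ with at least $\gamma/p$ vertices.

**Lemma 13.** *Let $N$ contain each vertex of $A$ independently with probability $p$. There are $\gamma,c>0$ such that, with probability $1-o(1)$, $G_A$ has a family $\mathcal Z$ of strongly connected vertex sets with*

$$\mathbb P(Z(N)\in\mathcal Z\mid G_A)=1-o(1),\qquad\mathbb P(Z(N)\cap Z\ne\emptyset\mid G_A)\ge c\quad\text{for all }Z\in\mathcal Z.$$

*Proof.* We have $p|N|\to1+\alpha$ in probability. A random graph or digraph with this mean degree a.a.s. has one strong component of linear size, and all others have sublinear size [ER, Ka]. So for small $\gamma$, a.a.s. $Z(N)$ is a single strong component.

Take independent copies $N_0,N_1,N_2$ of $N$, and put $Z_i=Z(N_i)$. The expected number of pairs lying in two of the $N_i$ is at most $3k^2p^4=O(1)$. Each such pair is open with probability only $p$. So, up to a coupling error $O(p)$, the three induced graphs may be taken from independent copies of $G_A$.

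In that independent version, the $Z_i$ are i.i.d. with a permutation-invariant law. Given $Z_0$, the sets $Z_1$ and $Z_2$ meet it independently, each with a probability $\psi$ that depends only on $|Z_0|$. If $|Z_0|\ge\gamma/p$, then

$$\psi\ge(1-o(1))\big(1-e^{-\gamma^2/(p^2k)}\big)\ge2c.$$

In the original model, put $\rho(Z)=\mathbb P(Z(N)\cap Z\ne\emptyset\mid G_A)$. The coupling gives

$$\mathbb E\big(\rho(Z_0)-\psi\big)^2=\mathbb E\prod_{i=1,2}\big(\mathbf 1_{Z_i\cap Z_0\ne\emptyset}-\psi\big)=O(p).$$

Let $\mathcal Z$ consist of the strongly connected sets $Z$ with $\rho(Z)\ge c$. Then a.a.s. $Z_0\in\mathcal Z$, and Markov's inequality finishes the proof. ∎

Since $Z(N)$ is increasing in $N$, Harris's inequality gives, for all $Z,Z',Z''\in\mathcal Z$,

$$\mathbb P\big(Z(N)\text{ lies in }\mathcal Z\text{ and meets each of }Z,Z',Z''\ \big|\ G_A\big)\ge c_1:=c^3/2.\tag{16}$$

**Proposition 14.** *Let $W$ be the vertex set of a subtree of $G_0$, with $p^{-6}\le|W|\le Dp^{-6}+1$. The dynamics restricted to $W$ makes $W$ abundant with probability at least $p^{(s(1+\alpha)+o(1))K}$.*

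*Proof.* Root the tree, and let $h$ be a lowest vertex with at least $k$ proper descendants. It has at most $Dk$ of them. Choose a set $A$ of $k$ proper descendants with $A\cup\{h\}$ connected.

Among the non-descendants of $h$, choose a sequence of vertices such that each vertex $u$ has a tree neighbour $u'$ that is either $h$ or earlier in the sequence. Let $U_1$ consist of the first $m_1=\lceil K\sqrt\ell\,\rceil$ of them. Let $U_2$ consist of the next $m_2=\lceil C_1K\ell\rceil$, where $C_1$ is a large constant.

*Step 1: a hub.* Require all edges between $h$ and $A$ to be open, and $G_A$ to be as in Lemma 13. This has probability $(1-o(1))p^{sk}$. By induction along the tree, all edges between $h$ and $A$ are occupied. So all open edges in $A$ are occupied.

*Step 2: the edges between $A$ and $U_1\cup U_2$.* For $u\in U_1\cup U_2$, obtain $Z^+(u)$ and $Z^-(u)$ by applying $Z$ to the open out- and in-neighbourhoods of $u$ in $A$. Let $Z^\pm(h)$ be a fixed member of $\mathcal Z$. Say that $w$ *links $Z$ to $Z'$* if $Z^-(w)$ meets $Z$ and $Z^+(w)$ meets $Z'$.

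Reveal the vertices in order. Require $Z^\pm(u)\in\mathcal Z$ for every $u$. For $u\in U_1$, also require $Z^\sigma(u)$ to meet $Z^\sigma(u')$ for each sign $\sigma$. These requirements have conditional probability at least $c_1^2$ in $U_1$, and $1-o(1)$ in $U_2$.

Let $\mathbb Q$ be the law obtained by conditioning each step on its own requirement. Given Step 1, the actual law of these edges is at least

$$c_1^{2m_1}(1-o(1))^{m_2}\,\mathbb Q=p^{o(K)}\,\mathbb Q.$$

By (16), under $\mathbb Q$ each vertex links a given pair from $\mathcal Z$ with conditional probability at least $c_1^2$. There are at most $4^k$ pairs, and $m_i/k\to\infty$. So by Chernoff's bound, with $\mathbb Q$-probability $1-o(1)$, every ordered pair from $\mathcal Z$ is linked by at least $c_1^2m_i/2$ vertices of $U_i$, for $i=1,2$. Require this too.

*Step 3: the edges in $U_1\cup U_2\cup\{h\}$.* These are still unrevealed. Require the following.

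1. For each $u\in U_2$, some $w\in U_1\setminus\{u'\}$ links $Z^+(u')$ to $Z^+(u)$ and has $u'\to w$ and $u\to w$ open.
2. For each $u\in U_2$, some $w\in U_1\setminus\{u'\}$ links $Z^-(u)$ to $Z^-(u')$ and has $w\to u'$ and $w\to u$ open.
3. For all distinct $u,v\in U_2$, some $w\in U_2\setminus\{u,v\}$ links $Z^+(u)$ to $Z^-(v)$ and has $u\to w\to v$ open.

Each instance of 1 or 2 fails with probability at most $e^{-c\sqrt\ell}$. Each instance of 3 fails with probability at most $p^5$, if $C_1$ is large. By Harris's inequality, all of them hold with probability at least

$$(1-o(1))^{2m_2}(1-p^5)^{m_2^2}=p^{o(K)}.$$

*Step 4: the dynamics.* Call $u$ *active* if all edges from $u$ to $Z^+(u)$, and from $Z^-(u)$ to $u$, are occupied. These two sets are strongly connected by occupied edges, so one occupied edge of each kind suffices.

The hub $h$ is active. Let $u\in U_1$ with $u'$ active, and take $a\in Z^+(u)\cap Z^+(u')$. The path $u\to u'\to a$ occupies $u\to a$. The other sign is symmetric. So all of $U_1$ is active.

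Next let $u\in U_2$ with $u'$ active, and take $w$ as in requirement 1. Then $u'\to w$ is occupied through a vertex of $Z^+(u')\cap Z^-(w)$. So $u\to w$ is occupied through $u'$. So $u\to a$ is occupied through $w$, for $a\in Z^+(w)\cap Z^+(u)$. Requirement 2 handles the other sign. Hence all of $U_2$ is active.

Finally, both edges in requirement 3 are occupied through vertices of $A$. Thus $U_2$ is abundant with probability at least $p^{sk+o(K)}$. For $C_1\ge7C_0$, Lemma 12 applies to $U_2\subset W$. Harris's inequality then gives the same bound for abundance of $W$. ∎

**Proof of Theorem 2(b).** Since abundance is increasing, we may take $p=(1+\varepsilon)p_s$. Root a spanning tree of $G_0$, and repeatedly cut off a lowest subtree with at least $p^{-6}$ vertices. This gives $n^{1-o(1)}$ disjoint sets $W$ as in Proposition 14.

Take $\alpha=\varepsilon$. By (9), each $W$ becomes abundant in its own dynamics with probability at least $n^{-1/(1+\varepsilon)-o(1)}$. These events are independent, so a.a.s. one of them occurs.

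Since $p^2|W|\ge p^{-4}\gg\log n$, Lemma 12 applies to each $W$ as a subset of the whole vertex set. The total failure probability is at most $1/n$. So a.a.s. the whole vertex set is abundant, and saturation occurs. ∎
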